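\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\begin{document}

\title[The kernel and cokernel of Betti realization]
{The kernel and cokernel of Betti realization on $\R$-motivic stable stems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{14F42, 55Q45, 55Q91, 55T15}

\keywords{stable homotopy group, Betti realization,
Adams-Novikov spectral sequence, image of $J$}

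\begin{abstract}
In every weight, we find the largest stem in which Betti realization from
$\R$-motivic to $C_2$-equivariant stable homotopy groups is not an
isomorphism. We decide whether the map is injective in all degrees outside
a wedge, and we identify it in all degrees with a map in the Real
Adams-Novikov tower. These results extend a theorem of Belmont, Guillou,
and Isaksen, which we also prove without completion in non-negative weights.
\end{abstract}

\maketitle

\section{Introduction}

Complex conjugation acts on the complex points of a real variety. On stable
homotopy groups of spheres, this gives the Betti realization map
\begin{equation}
\label{eq:Betti}
\pi^\R_{s,w} \to \pi^{C_2}_{s,w},
\end{equation}
where $s$ is the stem, $w$ is the weight, and both sides are completed at
$2$. Throughout, we put
\[
c = s-w, \qquad n = 2w-s.
\]
We call $c$ the coweight, and we say that the degree $(s,w)$ lies on
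\emph{line} $n$.

Dugger and Isaksen \cite{DI17} showed that (\ref{eq:Betti}) is bijective for
$s \geq 3w-5$. Belmont, Guillou, and Isaksen \cite{BGI} showed that it is
bijective for $n \leq 4$, apart from the degree $(0,2)$, and injective for
$n = 5$. To our knowledge, this is the best general result. Beyond that
range, Guillou and Isaksen \cite{GI24} computed the equivariant groups for
$s \leq 25$ and $-1 \leq c \leq 7$. They also observed that the
$\eta$-periodic motivic families in coweights $4k-1$ do not persist
equivariantly, so (\ref{eq:Betti}) has a kernel in those coweights for
large $s$.

Our purpose is to find out what the map does beyond line $4$, with no bound
on the stem. The arguments of \cite{DI17} and \cite{BGI} compare Adams
spectral sequences. We work instead with the cofiber of Betti realization.
As in \cite{BGI}, the input is the cofiber of $\tau$, but we apply it
directly to homotopy groups, using the description of the cofiber of $\rho$
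in \cite{BS} and \cite{BI}. The first obstruction groups turn out to be the
first lines of the classical Adams-Novikov $E_2$-page $\Ext^{*,*}$. We then
determine which obstructions belong to the kernel and which to the cokernel.

\begin{thm}
\label{thm:inj}
Assume that $n \leq 6$, or that $5w-3s \geq 7$, or that $c \equiv 3 \pmod 4$.
Then Betti realization fails to be injective if and only if
\[
c > 0, \qquad c \equiv 3 \pmod 4, \qquad \text{and} \qquad n \geq 6.
\]
In the degrees on line $6$ where it fails, the kernel is $\Z/2$.
\end{thm}

\begin{proof}
Proposition \ref{prop:line5} computes the kernel for $n \leq 6$.
Proposition \ref{prop:kernel} gives the stated failures of injectivity, and
the source is zero for $c < 0$. Proposition \ref{prop:eta-inj} treats the
remaining degrees with $5w-3s \geq 7$.
\end{proof}

\begin{thm}
\label{thm:iso}
\mbox{}
\begin{enumerate}
\item
On line $5$, Betti realization is an isomorphism if $c$ is a positive
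multiple of $4$. In all other degrees on line $5$, it is injective with
cokernel $\Ext^{1,s+1}$.
\item
On line $6$, it is an isomorphism if $s = 3 \cdot 2^m - 2$ with $m \geq 3$.
\item
For $n \geq 5$ and $c > 0$, it is not an isomorphism in any of the
following cases.
\[
\begin{array}{c|c|c|c|c}
c \bmod 4 & 0 & 1 & 2 & 3 \\ \hline
n \bmod 8 & 7,0,1 & 5,6,7,0,1 & 5,6,7 & \text{all}
\end{array}
\]
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) are contained in Propositions \ref{prop:line5} and
\ref{prop:line6}. The last column of part (3) follows from part (1) and
Theorem \ref{thm:inj}. The other columns are Proposition \ref{prop:K1}.
\end{proof}

The group $\Ext^{1,s+1}$ is cyclic and non-zero for every odd $s \geq 1$.
For $c = 0,1,2,3$, part (1) gives cokernels of orders $2$, $16$, $2$, $8$,
in agreement with the charts in \cite{BGI}.

The range of \cite{BGI} is sharp among linear inequalities. The two theorems
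above give the sharp range in each individual weight. For $w \geq 3$, the
largest stem in which Betti realization is not an isomorphism is:
\begin{itemize}
\item $2w-6$, if $w \equiv 1 \pmod 4$ and $w \geq 9$.
\item $2w-5$, otherwise.
\end{itemize}
For $w = 2$ that stem is $0$, and for $w \leq 1$ there is no such stem.

The next result is less explicit, but it has no restriction on the degree.
Let $I$ be the fiber of the unit map $S \to MU_\R$ of Real bordism.

\begin{thm}
\label{thm:tower}
Let $(s,w)$ be any degree, and let $f = \max(0,n-3)$. There is an isomorphism
\[
\pi^\R_{s,w} \cong \pi^{C_2}_{s,w}(I^{\wedge f})
\]
under which Betti realization is induced by $I^{\wedge f} \to S$. In
particular, the image of Betti realization consists of the elements of Real
Adams-Novikov filtration at least $n-3$.
\end{thm}

\begin{proof}
Combine the two parts of Proposition \ref{prop:tower}.
\end{proof}

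The idea of recovering $\R$-motivic homotopy from this tower is due to
Burklund, Hahn, and Senger \cite{BHS}, who reconstruct a whole category from
it. Theorem \ref{thm:tower} is a concrete form of that idea, with a direct
proof.

Heller and Ormsby \cite{HO} removed the completion from the theorem of
Dugger and Isaksen for $w \geq 0$. We do the same in the sharp range.

\begin{thm}
\label{thm:integral}
Let $w \geq 0$. Betti realization on the uncompleted stable homotopy groups:
\begin{enumerate}
\item
is an isomorphism if $n \leq 4$ and $(s,w) \neq (0,2)$, or if $n = 5$ and
$c$ is a positive multiple of $4$.
\item
is injective with cokernel $\Ext^{1,s+1}_{MU_*MU}(MU_*,MU_*)$ in the other
degrees on line $5$.
\item
is injective on line $6$, except for a kernel $\Z/2$ when $c > 0$ and
$c \equiv 3 \pmod 4$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:integral}, these kernels and cokernels can be
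computed one prime at a time. Proposition \ref{prop:line5} computes them at
$2$, and Lemma \ref{lem:odd} at odd primes.
\end{proof}

A hypothesis on $w$ is needed, since the uncompleted motivic group in degree
$(-1,-1)$ is uncountable.

Ideally, one would list all degrees in which (\ref{eq:Betti}) is injective or
bijective. We do not achieve this. For $c > 0$, Theorem \ref{thm:iso} decides
bijectivity on lines $5$ and $7$, and in $19$ of the $32$ residue classes on
all lines. The first undecided case is $n = 6$ with $c \equiv 0 \pmod 4$,
which Proposition \ref{prop:line6} turns into a question about the divided
$\beta$-family. Injectivity is undecided only inside the wedge $n \geq 7$,
$5w-3s \leq 6$, which begins in stem $23$. Example \ref{ex:wedge} shows that
the criterion of Theorem \ref{thm:inj} is false in infinitely many degrees
of that wedge.

\subsection{Notation}
Except in Section \ref{sctn:integral}, spectra are implicitly completed at
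$2$. Further completion at $\eta$ does not change the stable homotopy groups
of spheres; see \cite{HKO} and \cite[Section 3]{HO}. We write
$\pi^\C_{s,w}$ and $\pi_s$ for the $\C$-motivic and classical stable stems,
and
\[
\Ext^{f,u} = \Ext^{f,u}_{BP_*BP}(BP_*,BP_*) \otimes \Z_2,
\]
where $f$ is the filtration and $u-f$ is the stem. An element of
$\pi^\C_{s,w}$ is \emph{real} if it comes from $\pi^\R_{s,w}$ by extension
of scalars. By Morel's theorems \cite{Morel}, the motivic stable stems vanish
for $c < 0$, and $\pi^\R_{s,s}$ is a copy of $\Z_2$ generated by $\eta^s$
for $s > 0$.

\section{The cofiber of $\tau$}
\label{sctn:tau}

There is a multiplicative isomorphism
$\pi^\C_{s,w}(S/\tau) \cong \Ext^{n,2w}$ \cite{Isaksen} \cite{GWX}. It gives
an exact sequence
\begin{equation}
\label{eq:tau}
\pi^\C_{s,w+1} \xrightarrow{\tau} \pi^\C_{s,w} \to \Ext^{n,2w}
\xrightarrow{\delta} \pi^\C_{s-1,w+1} \xrightarrow{\tau} \pi^\C_{s-1,w}.
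\end{equation}
The associated Bockstein spectral sequence is the Adams-Novikov spectral
sequence, so the kernel of $\delta$ is the group of classical permanent
cycles. Complex Betti realization $\pi^\C_{s,w} \to \pi_s$ takes $\tau$ to
$1$, and it is an isomorphism for $w = 0$ \cite{Levine}.

In each weight, complex Betti realization is induced by a map of mapping
spectra. Let $N^\C_{s,w}$ be the $s$th homotopy group of its cofiber, so that
there is an exact sequence
\[
\pi^\C_{s,w} \to \pi_s \to N^\C_{s,w} \xrightarrow{\partial}
\pi^\C_{s-1,w} \to \pi_{s-1}.
\]
Realization in weight $w$ factors as multiplication by $\tau$ followed by
realization in weight $w-1$. The octahedral axiom gives a long exact sequence
\begin{equation}
\label{eq:NC}
\cdots \to N^\C_{s+1,w-1} \to \Ext^{n-2,2w-2} \xrightarrow{e} N^\C_{s,w}
\to N^\C_{s,w-1} \to \cdots,
\end{equation}
in which $\partial e = \pm \delta$.

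\begin{lemma}
\label{lem:NC}
\mbox{}
\begin{enumerate}
\item
The group $N^\C_{s,w}$ is zero if $w \leq 0$ or $n \leq 1$. Hence complex
Betti realization is bijective for $n \leq 1$ and injective for $n = 2$.
\item
The map $e$ is an isomorphism if $n \leq 3$, or if $n = 4$ and $s \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $N^\C_{*,0} = 0$, and $\Ext$ vanishes in negative internal degrees.
So (\ref{eq:NC}) gives the vanishing for $w \leq 0$. For $n \leq 1$, the
$\Ext$ group in (\ref{eq:NC}) is zero, and induction on $w$ finishes
part (1).

The outer groups displayed in (\ref{eq:NC}) lie on lines $n-3$ and $n-2$.
Both vanish if $n \leq 3$. If $n = 4$, the first vanishes, and the second is
$\Ext^{0,s}$ by the case $n = 2$. This is zero for $s \neq 0$.
\end{proof}

\section{The cofiber of $\rho$}

For an $\R$-motivic spectrum $X$, define $N_{s,w}(X)$ in the same way, using
equivariant Betti realization. Omitting $X$ when it is the sphere, we have
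an exact sequence
\begin{equation}
\label{eq:N}
N_{s+1,w} \xrightarrow{\partial} \pi^\R_{s,w} \to \pi^{C_2}_{s,w}
\to N_{s,w} \xrightarrow{\partial} \pi^\R_{s-1,w}.
\end{equation}
Thus the kernel of $\partial$ on line $n$ is the cokernel of Betti
realization on line $n$. Its image is the kernel of Betti realization on
line $n+1$.

The map $\rho \colon S^{-1,-1} \to S$ becomes null over $\C$. A
null-homotopy gives a retraction $r$ of the $\C$-motivic spectrum $S/\rho$
onto $S$. By \cite[Theorem 3.4]{BI} (see also \cite[Corollary 8.6]{BS}),
extension of scalars followed by $r$ is an isomorphism
$\pi^\R_{s,w}(S/\rho) \cong \pi^\C_{s,w}$. We obtain an exact sequence
\begin{equation}
\label{eq:rho}
\pi^\R_{s+1,w+1} \xrightarrow{\rho} \pi^\R_{s,w} \xrightarrow{i}
\pi^\C_{s,w} \xrightarrow{p} \pi^\R_{s,w+1} \xrightarrow{\rho}
\pi^\R_{s-1,w},
\end{equation}
where $i$ is extension of scalars. So $p(y) = 0$ if and only if $y$ is real.

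\begin{lemma}
\label{lem:rho}
Betti realization maps (\ref{eq:rho}) to the analogous exact sequence
relating $\pi^{C_2}_{*,*}$ to $\pi_*$, in which $i$ is the forgetful map.
There is an exact sequence
\begin{equation}
\label{eq:Nrho}
N_{s,w-1} \xrightarrow{i} N^\C_{s,w-1} \xrightarrow{p} N_{s,w}
\xrightarrow{\rho} N_{s-1,w-1} \xrightarrow{i} N^\C_{s-1,w-1}
\end{equation}
whose maps commute with $\partial$ up to sign.
\end{lemma}

\begin{proof}
The realization of $r$ is adjoint to an equivariant map
$S/\rho \to F(C_{2+},S)$ under $S$. Both spectra are equivalent to
$C_{2+} \wedge S$. On underlying mod $2$ homology, we get an endomorphism of
the module $\F_2[C_2]$ that is non-zero on the invariant element. Such an
endomorphism is invertible, so the map is an equivalence.

Therefore $r$ and its realization identify equivariant Betti realization for
$S/\rho$ with complex Betti realization for $S$, as maps of mapping spectra.
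In particular, $N_{s,w}(S/\rho) \cong N^\C_{s,w}$. Now use the cofiber
sequence that defines $S/\rho$.
\end{proof}

\begin{lemma}
\label{lem:low-weight}
If $w \leq 1$, then $N_{s,w} = 0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:NC} and (\ref{eq:Nrho}), the map
$\rho \colon N_{s,w} \to N_{s-1,w-1}$ is an isomorphism for $w \leq 1$. The
same then holds for $S/2$. By Bachmann's theorem \cite{Bachmann}, taking real
points identifies $\rho$-inverted $\R$-motivic spectra with spectra. Real
points are the geometric fixed points of Betti realization, so
$N_{*,*}(S/2)[\rho^{-1}] = 0$. Hence $N_{*,w}(S/2) = 0$ for $w \leq 1$, and
the claim follows from $2$-completeness.
\end{proof}

Define $\gamma = pe \colon \Ext^{n-4,2w-4} \to N_{s,w}$. Since
$\partial \gamma = \pm p \delta$, we have
\begin{equation}
\label{eq:criterion}
\partial \gamma(x) = 0 \quad \text{if and only if} \quad
\delta(x) \text{ is real.}
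\end{equation}

\begin{prop}
\label{prop:N}
\mbox{}
\begin{enumerate}
\item
The map $\gamma$ is an isomorphism for $n \leq 5$. In particular, the only
non-zero group $N_{s,w}$ with $n \leq 4$ is $N_{0,2} = \Z_2$.
\item
If $n = 6$ and $s \neq 0$, then $\gamma$ is an isomorphism onto the kernel of
$\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
The first two groups in (\ref{eq:Nrho}) lie on line $n-2$, and the last two
on line $n-1$. In all cases under consideration, Lemma \ref{lem:NC}
identifies $N^\C_{s,w-1}$ with $\Ext^{n-4,2w-4}$ by means of $e$.

If $n \leq 3$, this group is zero, so $\rho$ is injective on $N_{s,w}$.
Induction on $w$, starting from Lemma \ref{lem:low-weight}, gives
$N_{s,w} = 0$. It follows that $p$ is bijective for $n = 4$ and injective for
$n = 5$.

For $n = 5$, the group $N_{s-1,w-1}$ is zero unless it is $N_{0,2} = \Z_2$.
The motivic groups vanish in negative coweights, so
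$i \colon N_{0,2} \to N^\C_{0,2}$ is the forgetful map
$\pi^{C_2}_{0,2} \to \pi_0$. It takes the transfer of $1$ to $2$, so it is
injective. Thus $\rho$ is zero on line $5$, and $p$ is surjective.

For $n = 6$ and $s \neq 0$, the group $N_{s,w-1}$ is zero. Part (2) then
follows from exactness.
\end{proof}

\section{The Real Adams-Novikov tower}

Let $\bar I$ be the fiber of the $\R$-motivic unit map $S \to MGL$. The Betti
realization of $MGL$ is $MU_\R$, so that of $\bar I$ is $I$. Schubert cells
show that $\bar I^{\wedge f}$ is built, by extensions and filtered colimits,
from spheres $S^{2j-f,j}$. For such a sphere, the degree $(s,w)$ corresponds
to a degree on line $n-f$ for $S$. We also use that $\pi^\R_{s,w}(MGL) = 0$
for $n > 0$, which follows from the slice spectral sequence for $MGL$
\cite{Hoyois}.

\begin{prop}
\label{prop:tower}
Let $f \geq 0$.
\begin{enumerate}
\item
The map $\pi^\R_{s,w}(\bar I^{\wedge f}) \to \pi^\R_{s,w}$ is an isomorphism
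if $f = 0$ or $f \leq n-1$.
\item
The map $\pi^\R_{s,w}(\bar I^{\wedge f}) \to \pi^{C_2}_{s,w}(I^{\wedge f})$
is an isomorphism if $f \geq n-3$.
\end{enumerate}
\end{prop}

\begin{proof}
The cofiber of $\bar I^{\wedge (g+1)} \to \bar I^{\wedge g}$ is
$MGL \wedge \bar I^{\wedge g}$, whose homotopy vanishes on lines greater than
$g$. If $g < f \leq n-1$, this includes the degrees $(s,w)$ and $(s+1,w)$.
Part (1) follows.

By Proposition \ref{prop:N}, the groups $N_{*,*}$ vanish on lines at most $3$
and are torsion-free on line $4$. So $N_{*,*}(S/2)$ vanishes on lines at most
$3$. The functor $X \mapsto N_{*,*}(X/2)$ is a homology theory that commutes
with filtered colimits. Hence $N_{*,*}(\bar I^{\wedge f}/2)$ vanishes on
lines at most $f+3$. By $2$-completeness, so does
$N_{*,*}(\bar I^{\wedge f})$. If $f \geq n-3$, this includes the degrees
$(s,w)$ and $(s+1,w)$, which proves part (2).
\end{proof}

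\section{The Adams-Novikov $1$-line and $2$-line}

We use the following classical facts \cite{Adams} \cite{MRW}
\cite[Sections 5.2 and 5.3]{Ravenel}.
\begin{itemize}
\item
The group $\Ext^{1,2t}$ is zero for $t \leq 0$. For $t \geq 1$ it is cyclic,
with a generator $\alpha_t$. Its order is $2$ for odd $t$, it is $4$ for
$t = 2$, and it is the $2$-part of $4t$ for even $t \geq 4$.
\item
If $t \geq 1$ and $t \neq 2$, then $\alpha_1^j \alpha_t \neq 0$ for all
$j \geq 0$.
\item
The permanent cycles in $\Ext^{1,2t}$ have index $2$ if $t \geq 3$ and
$t \equiv 2,3 \pmod 4$. Otherwise, every element is a permanent cycle.
\item
For $k \geq 1$, a generator $\lambda_k$ of the image of $J$ in $\pi_{8k-1}$
is detected by a generator of $\Ext^{1,8k}$. For $k \geq 0$, Adams's element
$\mu_k$ of order $2$ in $\pi_{8k+1}$ is detected by $\alpha_{4k+1}$. Here
$\mu_0 = \eta$.
\end{itemize}
By Lemma \ref{lem:NC}, these homotopy classes lift uniquely to elements
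$\lambda_k \in \pi^\C_{8k-1,4k}$ and $\mu_k \in \pi^\C_{8k+1,4k+1}$ on line
$1$. The products $\eta^j \lambda_k$ and $\eta^j \mu_k$ are non-zero for all
$j$, because their images in $\Ext$ are non-zero.

We also use the computation of the $\eta$-inverted $\R$-motivic stable stems
by Guillou and Isaksen \cite{GI16}, in the following form:
\begin{equation}
\label{eq:GI}
\pi^\R_{*,*}[\eta^{-1}] \text{ is zero in every coweight } c > 0
\text{ with } c \not\equiv 3 \pmod 4.
\end{equation}

\begin{lemma}
\label{lem:delta}
We have $\delta(\alpha_{4k+2}) = \eta^3 \lambda_k$ for $k \geq 1$, and
$\delta(\alpha_{4k+3}) = \eta^3 \mu_k$ for $k \geq 0$. All other
$\delta(\alpha_t)$ are zero.
\end{lemma}

\begin{proof}
The last claim holds because those $\alpha_t$ are permanent cycles. In the
two remaining cases, (\ref{eq:tau}) shows that $\delta(\alpha_t)$ is the only
non-zero element of $\pi^\C_{2t-2,t+1}$ killed by $\tau$. The proposed values
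are non-zero and have this degree, so it suffices to show that $\tau$ kills
them.

Their products with $\tau$ lie on line $2$, where complex realization is
injective. Classically, $\eta^3 \mu_k = 4 \nu \mu_k = 0$. Also,
$\eta^3 \lambda_k$ lies in the image under $J$ of $\pi_{8k+2} SO = 0$.
\end{proof}

\begin{lemma}
\label{lem:real}
Let $k \geq 1$.
\begin{enumerate}
\item The element $\lambda_k$ is real.
\item For every $j \geq 0$, the element $\eta^j \mu_k$ is not real.
\end{enumerate}
\end{lemma}

\begin{proof}
Both realization maps are bijective on line $1$. For part (1), it therefore
suffices to find an element of $\pi^{C_2}_{8k-1,4k}$ whose underlying class
generates the image of $J$.

Let $V = \R^{8k}$, and let $\Delta^+ \oplus \Delta^-$ be an irreducible
graded module over its real Clifford algebra. The element
$g = e_1 \cdots e_{4k}$ of $\mathrm{Spin}(V)$ satisfies $g^2 = 1$. It makes
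$V$, $\Delta^+$, and $\Delta^-$ into $C_2$-representations, and it acts on
$V$ by negating the first $4k$ coordinates. Clifford multiplication
$S(V) \times S(\Delta^+) \to S(\Delta^-)$ on unit spheres is equivariant.
Multiplication by the fixed vector $e_{8k}$ identifies $\Delta^+$ with
$\Delta^-$ as representations. So the Hopf construction
\[
S(V \oplus \Delta^+) \to S^{\Delta^-}
\]
defines an element of $\pi^{C_2}_{8k-1,4k}$. Non-equivariantly, Clifford
multiplication represents a generator of $\pi_{8k-1} SO$ \cite{ABS}, and the
Hopf construction is its image under $J$.

For part (2), a lift of $\eta^j \mu_k$ would have coweight $4k$. By
(\ref{eq:GI}), a power of $\eta$ would kill it. But no power of $\eta$ kills
$\mu_k$.
\end{proof}

\begin{prop}
\label{prop:line5}
Betti realization is bijective for $n \leq 4$, except that it is injective
with cokernel $\Z_2$ in degree $(0,2)$. On line $5$ it is injective with
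cokernel $\Ext^{1,s+1}$, and on line $6$ it is injective, with these
exceptions for each $k \geq 1$:
\begin{enumerate}
\item in degree $(8k+5,4k+5)$, it is an isomorphism.
\item in degree $(8k+4,4k+5)$, its kernel is $\Z/2$, generated by
$p(\eta^3 \mu_k)$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{eq:N}) and Proposition \ref{prop:N}, we only need to compute
$\partial$ on $N_{0,2}$ and on the generators $\gamma(\alpha_t)$ of
$N_{2t-1,t+2}$. It vanishes on $N_{0,2}$ because $\pi^\R_{-1,2} = 0$.

The element $\eta$ is real. Lemmas \ref{lem:delta} and \ref{lem:real}
therefore show that $\delta(\alpha_t)$ fails to be real exactly when
$t = 4k+3$ with $k \geq 1$. By (\ref{eq:criterion}), these are exactly the
cases where $\partial$ is non-zero. In these cases, $N_{8k+5,4k+5}$ has order
$2$, and its generator maps to $p(\eta^3 \mu_k)$.
\end{proof}

\begin{prop}
\label{prop:kernel}
If $c = 4k-1$ with $k \geq 1$, and $n \geq 6$, then $p(\eta^{n-3} \mu_k)$ is
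a non-zero element of the kernel of Betti realization in degree $(s,w)$.
\end{prop}

\begin{proof}
The element has coweight $4k-1$ and lies on line $n$. It is non-zero by
Lemma \ref{lem:real}. Its realization is zero by Lemma \ref{lem:rho}, since
$\eta^3 \mu_k = 0$ classically.
\end{proof}

Shimomura \cite{Shimomura} showed that $\Ext^{2,*}$ is generated by the
products $\alpha_1 \alpha_t$ and by divided $\beta$-elements
$\beta_{a/b,*} \in \Ext^{2,6a-2b}$. If $a = 2^r u$ with $u$ odd and
positive, then the indices that occur satisfy
$1 \leq b \leq 3 \cdot 2^{r-1}$, and also $b \leq 2^r$ if $u = 1$.

\begin{lemma}
\label{lem:no-beta}
For $m \geq 1$, no divided $\beta$-element has internal degree $3 \cdot 2^m$.
\end{lemma}

\begin{proof}
Suppose that $6a-2b = 3 \cdot 2^m$. Then $b = 3b'$ and $a = 2^{m-1} + b'$,
where $0 < b' \leq 2^{r-1}$. Since $2^r$ divides $a$ but not $b'$, it does not
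divide $2^{m-1}$. Therefore
\[
2^r \leq a = 2^{m-1} + b' \leq 2^{r-1} + 2^{r-1}.
\]
Equality forces $u = 1$ and $b = 3 \cdot 2^{r-1} > 2^r$, which is not allowed.
\end{proof}

\begin{prop}
\label{prop:line6}
Let $k \geq 1$. In degree $(8k+6,4k+6)$, Betti realization is injective, and
its cokernel is isomorphic to
\[
\{ x \in \Ext^{2,8k+8} : \delta(x) \text{ is real} \}.
\]
This group is zero if $8k+8 = 3 \cdot 2^m$.
\end{prop}

\begin{proof}
Injectivity is part of Proposition \ref{prop:line5}. Let
$z \in N_{8k+6,4k+6}$ satisfy $\partial z = 0$. Then $\partial(\rho z) = 0$.
We saw that $\partial$ is injective on $N_{8k+5,4k+5}$, so $\rho z = 0$. By
Proposition \ref{prop:N}, we have $z = \gamma(x)$ for a unique $x$. Now
(\ref{eq:criterion}) identifies the cokernel.

If $8k+8 = 3 \cdot 2^m$, then the only non-zero element of $\Ext^{2,8k+8}$ is
$\alpha_1 \alpha_{4k+3}$, by Lemma \ref{lem:no-beta}. Its image under
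$\delta$ is $\eta^4 \mu_k$, which is not real.
\end{proof}

\section{The uncompleted groups}
\label{sctn:integral}

In this section, nothing is implicitly completed. Let $M_w$ be the cofiber of
Betti realization on uncompleted mapping spectra in weight $w$. Put
$M_{s,w} = \pi_s M_w$, and let $N^{(\ell)}_{s,w}$ be the $s$th homotopy group
of the completion of $M_w$ at a prime $\ell$. Thus
$N^{(2)}_{s,w} = N_{s,w}$.

We take the following facts from \cite[Sections 2 and 3]{HO}. After inverting
$2$, both spheres split into plus and minus parts, and Betti realization is
an isomorphism on the homotopy of the minus parts. The equivariant plus part
has the classical stable stems as its homotopy in even weights, and has no
homotopy in odd weights. The motivic plus part is rationally the motivic
cohomology spectrum. Consequently, for $w \geq 0$,
\begin{equation}
\label{eq:rational}
M_{s,w} \otimes \Q = 0 \quad \text{unless } s = 0 \text{ and } w \geq 2
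\text{ is even.}
\end{equation}

\begin{lemma}
\label{lem:odd}
Let $\ell$ be odd. Then $N^{(\ell)}_{s,w} = 0$ for $w \leq 1$. For
$n \leq 5$, the group $N^{(\ell)}_{s,w}$ is the $\ell$-complete Adams-Novikov
group $\Ext^{n-4,2w-4}$, and $\partial$ vanishes on it.
\end{lemma}

\begin{proof}
The mod $\ell$ motivic Adams spectral sequence converges to the homotopy of
the $\ell$-completed plus part. The homology of a point is $\F_\ell[\tau^2]$
over $\R$ and $\F_\ell[\tau]$ over $\C$, and the generators of the dual
Steenrod algebra have even weights \cite[Section 3]{HO}. So the $\R$-motivic
cobar complex is the even weight part of the $\C$-motivic one. Hence
$N^{(\ell)}_{s,w}$ is zero for odd $w$, and is the $\ell$-primary version of
$N^\C_{s,w}$ for even $w$.

Section \ref{sctn:tau} holds at every prime, which gives the vanishing for
$w \leq 1$. At odd primes, $\Ext^{*,2t} = 0$ for odd $t$, which settles the
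case of odd $w$. For even $w$ and $n \leq 5$, the same vanishing, together
with (\ref{eq:NC}) and Lemma \ref{lem:NC}, gives
\[
N^\C_{s,w} \cong N^\C_{s,w-1} \cong \Ext^{n-4,2w-4}.
\]
The $0$-line and $1$-line consist of permanent cycles at odd primes
\cite[Section 5.3]{Ravenel}. So the classical stem maps onto this group, and
$\partial = 0$.
\end{proof}

\begin{prop}
\label{prop:integral}
If $w \geq 0$ and $n \leq 5$, then $M_{s,w}$ is finitely generated and
$M_{s,w} \otimes \Z_\ell \cong N^{(\ell)}_{s,w}$ for all $\ell$. Hence, for
$w \geq 0$, the cokernel of uncompleted Betti realization on lines at most
$5$ and its kernel on lines at most $6$ are finitely generated. Tensoring
them with $\Z_\ell$ gives the $\ell$-complete cokernel and kernel.
\end{prop}

\begin{proof}
For $w = 0$ or $1$, the rationalization and all completions of $M_w$ vanish,
so $M_w = 0$. Let $w \geq 2$. For $s \leq 0$, Morel's vanishing theorem
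identifies $M_{s,w}$ with an equivariant stable stem. These groups are
finitely generated, so the first claim holds.

Now let $s \geq 1$, so that $M_{s,w}$ is torsion by (\ref{eq:rational}). We
use the exact sequences
\[
0 \to \Ext_\Z(\Z/\ell^\infty, M_{j,w}) \to N^{(\ell)}_{j,w} \to
\Hom(\Z/\ell^\infty, M_{j-1,w}) \to 0.
\]
By Proposition \ref{prop:N} and Lemma \ref{lem:odd}, the middle group is zero
for $j = s+1$ and finite for $j = s$. The first fact shows that the
$\ell$-primary part of $M_{s,w}$ has no non-zero divisible subgroup, so it
embeds in $\Ext_\Z(\Z/\ell^\infty, M_{s,w})$. By the second fact, it is
finite. The $\Hom$ term is torsion-free, so it vanishes for $j = s$.
Therefore $M_{s,w} \cong \bigoplus_\ell N^{(\ell)}_{s,w}$, which is the
finite group $\Ext^{n-4,2w-4}_{MU_*MU}(MU_*,MU_*)$.

The equivariant stem in degree $(s,w)$ maps to $M_{s,w}$. The image of this
map is the cokernel of Betti realization in degree $(s,w)$, and its cokernel
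is the kernel of Betti realization in degree $(s-1,w)$. The remaining claims
follow because $\Z_\ell$ is flat.
\end{proof}

\section{The $K(1)$-local sphere}

We return to $2$-complete spectra. Let $K = F(EC_{2+}, L_{K(1)}S)$ be the
Borel $C_2$-spectrum associated to the $K(1)$-local sphere with trivial
action. We will use $K$ to detect elements outside the image of Betti
realization. Detailed $v_1$-periodic computations appear in \cite{Balderrama}
equivariantly and in \cite{BIK} motivically, but we do not need them.

\begin{lemma}
\label{lem:K-zero}
If $n \geq 2$, $c > 0$, and $c \not\equiv 3 \pmod 4$, then the composite
\[
\pi^\R_{s,w} \to \pi^{C_2}_{s,w} \to \pi^{C_2}_{s,w}(K)
\]
is zero.
\end{lemma}

\begin{proof}
Let $L$ be the $KGL/2$-localization of the $\R$-motivic sphere. If $X$ is
$KGL/2$-acyclic, then its underlying realization is $KU/2$-acyclic, so its
equivariant realization has no non-zero maps to $K$. Thus the right adjoint
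of Betti realization takes $K$ to a $KGL/2$-local spectrum. It follows that
the composite factors through $\pi^\R_{s,w}(L)$.

By the main theorem of \cite{BOQ}, the spectrum $L$ is the fiber of the
self-map $\psi^3-1$ of $KQ^\wedge_{2,\eta}$. Since $KQ/\eta \simeq KGL$
\cite{RO}, the spectrum $L/\eta$ is the fiber of a self-map of
$KGL^\wedge_2$. The negative $K$-groups of $\R$ vanish, so the homotopy of
$KGL^\wedge_2$ vanishes on lines at least $1$. Hence that of $L/\eta$
vanishes on lines at least $2$.

The kernel of $\eta$ on $\pi^\R_{s,w}(L)$ is a quotient of
$\pi^\R_{s+2,w+1}(L/\eta)$, which lies on line $n$. Multiplication by $\eta$
increases $n$, so every power of $\eta$ is injective on $\pi^\R_{s,w}(L)$.
On the other hand, (\ref{eq:GI}) says that every element of $\pi^\R_{s,w}$ is
killed by a power of $\eta$.
\end{proof}

The next lemma is a standard use of stunted projective spaces, as in
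\cite{Landweber}.

\begin{lemma}
\label{lem:underlying}
The image of the forgetful map $\pi^{C_2}_{s,w} \to \pi_s$ contains:
\begin{enumerate}
\item $2y$ for all $y \in \pi_s$, if $w$ is even.
\item $\eta y$ for all $y \in \pi_{s-1}$, if $w \equiv 0 \pmod 4$.
\item $\eta y$ for all $y \in \pi_{s-1}$ with $2y = 0$, if
$w \equiv 1 \pmod 4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_m$ be the stunted real projective spectrum with one cell in each
dimension at least $m$. The homotopy orbit spectrum of $S^{-w,-w}$ is
$P_{-w}$, so there is a map $\pi_c(P_{-w}) \to \pi^{C_2}_{s,w}$. Its
composite with the forgetful map is induced by the map $b$ in the cofiber
sequence
\[
S^{-w-1} \to P_{-w-1} \to P_{-w} \xrightarrow{b} S^{-w}.
\]
Restrict $b$ to the bottom two cells. For even $w$, these form
$S^{-w} \vee S^{-w+1}$, and $b$ has degree $\pm 2$ on the first summand. For
odd $w$, they form a mod $2$ Moore spectrum, and $b$ factors through its top
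cell. If $w \equiv 0,1 \pmod 4$, then $\mathrm{Sq}^2$ is non-zero on the
bottom cohomology class of $P_{-w-1}$, so $b$ is $\eta$ on the cell of
dimension $-w+1$. The three claims follow.
\end{proof}

\begin{prop}
\label{prop:K1}
Let $n \geq 5$ and $c > 0$. In the cases listed in Theorem \ref{thm:iso}(3)
with $c \not\equiv 3 \pmod 4$, Betti realization is not surjective.
\end{prop}

\begin{proof}
We have $s = 2c+n \geq 7$ and $w = c+n$. The eleven cases become those in the
first two columns of the following table. Here $k \geq 1$, and $\zeta_k$
generates the image of $J$ in $\pi_{8k+3}$.
\[
\begin{array}{c|c|c}
w \bmod 4 & s \bmod 8 & \text{classes in } \pi_s \\ \hline
0 & 0,\ 1,\ 2 & \eta \lambda_k,\ \eta^2 \lambda_k,\ \eta \mu_k \\
1 & 1,\ 2,\ 3 & \eta^2 \lambda_k,\ \eta \mu_k,\ \eta^2 \mu_k \\
2 & 7,\ 3 & 2 \lambda_k,\ 2 \zeta_k \\
3 & 7,\ 0,\ 1 &
\end{array}
\]
By Lemma \ref{lem:K-zero}, it suffices to find an element of
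$\pi^{C_2}_{s,w}$ that is non-zero in $\pi^{C_2}_{s,w}(K)$. The classes in
the table are non-zero in $\pi_* L_{K(1)}S$, and $\pi_j L_{K(1)}S$ is killed
by $2$ when $j > 0$ and $j \equiv 0,1,2 \pmod 8$ \cite{Adams}
\cite{Bousfield}. Lemma \ref{lem:underlying} lifts each class in the table to
$\pi^{C_2}_{s,w}$. This settles the first three rows.

For the last row, take the element $z \in \pi^{C_2}_{s+1,w+1}$ supplied by
the first row. Suppose that $\rho z$ is zero in $\pi^{C_2}_{s,w}(K)$. Then the
image of $z$ is the transfer of some $y \in \pi_{s+1} L_{K(1)}S$. Since $w+1$
is even, its underlying class is $2y = 0$, contrary to the choice of $z$. So
$\rho z$ is the desired element.
\end{proof}

\section{The $\eta$-periodic region}

Andrews and Miller \cite[Proposition 5.1]{AM} proved that the localization
map from $\Ext^{f,u}$ to $\alpha_1^{-1} \Ext^{f,u}$ is surjective for
$u-f < 5f-4$ and bijective for $u-f < 5f-10$. In motivic terms,
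$\pi^\C_{s,w}(S/\tau)$ maps onto its $\eta$-localization if $5w-3s \geq 3$,
and isomorphically if $5w-3s \geq 6$. Gheorghe and Isaksen \cite{GhI} used
this result to locate the $\eta$-periodic region over $\C$. We carry the
argument over to $\R$.

\begin{lemma}
\label{lem:S/eta}
If $5w-3s \geq 6$, then $\pi^\R_{s,w}(S/\eta) = 0$.
\end{lemma}

\begin{proof}
In this range, the result of Andrews and Miller shows that multiplication by
$\eta$ maps $\pi^\C_{s-1,w-1}(S/\tau)$ onto $\pi^\C_{s,w}(S/\tau)$ and is
injective on $\pi^\C_{s-2,w-1}(S/\tau)$. So
$\pi^\C_{s,w}(S/\tau \wedge S/\eta) = 0$. The range is preserved by
increasing $w$, so every element of $\pi^\C_{s,w}(S/\eta)$ is divisible by
all powers of $\tau$. Since these groups vanish in negative coweights,
$\pi^\C_{s,w}(S/\eta) = 0$.

The sequence (\ref{eq:rho}) also holds for $S/\eta$, by the five lemma. The
range is preserved by $(s,w) \mapsto (s+1,w+1)$. So any
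$x \in \pi^\R_{s,w}(S/\eta)$ can be written as $\rho^m y$, with $y$ on line
$n+m$, for every $m$.

The homology of $S/\eta$ and the $\R$-motivic dual Steenrod algebra are
concentrated in degrees where the topological degree is at least twice the
weight. Hence the Adams $E_1$-page on line $n+m$ vanishes in filtrations less
than $n+m$. It follows that $y$, and therefore $x$, has Adams filtration at
least $n+m$. Since $m$ is arbitrary, convergence of the Adams spectral
sequence \cite{HKO} gives $x = 0$.
\end{proof}

\begin{prop}
\label{prop:eta-inj}
If $5w-3s \geq 7$ and $c \not\equiv 3 \pmod 4$, then Betti realization is
injective.
\end{prop}

\begin{proof}
The kernel of $\eta$ on $\pi^\R_{s,w}$ is a quotient of
$\pi^\R_{s+2,w+1}(S/\eta)$, which is zero by Lemma \ref{lem:S/eta}.
Multiplication by $\eta$ increases $5w-3s$, so $\pi^\R_{s,w}$ embeds in
$\pi^\R_{*,*}[\eta^{-1}]$. By (\ref{eq:GI}) and Morel's vanishing theorem,
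$\pi^\R_{s,w}$ is zero unless $c = 0$.

If $c = 0$, then $s > 0$, and the group is a copy of $\Z_2$ generated by
$\eta^s$. The realization of $\eta^s$ has degree $\pm 2^s$ on geometric fixed
points, so realization is injective.
\end{proof}

\begin{ex}
\label{ex:wedge}
We show that Betti realization has a kernel in infinitely many degrees with
$c \not\equiv 3 \pmod 4$. There is a non-nilpotent element
$y \in \pi^\C_{32,18}$, detected by $d_1$ \cite{Isaksen} \cite{Hornbostel}.
Its complex realization is nilpotent by Nishida's theorem \cite{Nishida}.

Suppose first that no positive power of $y$ is real. For large odd $r$, the
element $p(y^r)$ is then non-zero and has zero realization. Its coweight is
$14r-1 \equiv 1 \pmod 4$.

Otherwise, some positive power of $y$ lifts to an $\R$-motivic element $x$,
which is not nilpotent and has positive even coweight. Let $u$ be the
realization of a high power of $x$. By Nishida's theorem, both the underlying
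class and the geometric fixed points of $u$ vanish. So $u = \rho v$ for some
$v$, and $\rho^a u = 0$ for some $a$, which together give $u^{a+1} = 0$. All
sufficiently high powers of $x$ are therefore non-zero elements of the
kernel.

In either case, the opening hypothesis of Theorem \ref{thm:inj} cannot be
dropped.
\end{ex}

\end{document}
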